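\documentclass[twoside,11pt,leqno]{amsart}
\usepackage{amssymb}
\swapnumbers
\newcounter{mainthm}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thmx}[prop]{Theorem \Roman{mainthm}}
\newenvironment{thm}{\stepcounter{mainthm}\begin{thmx}}{\end{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rems}[prop]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb CP^2}
\newcommand{\CPb}{\overline{\mathbb CP}{}^2}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\divg}{\operatorname{div}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
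\newcommand{\cW}{\mathcal W}

\begin{document}
\title[Einstein-Weyl four-manifolds and coupled monopoles]
{Compact Einstein-Weyl four-manifolds\\ and coupled monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Jones-Tod construction over the round $3$-sphere is extended to a system of two coupled monopoles of opposite chirality, which describes Einstein-Weyl $4$-manifolds that need not be selfdual. This system is solved on every spherical space form. It follows that a compact simply connected spin $4$-manifold admits a non-exact Einstein-Weyl structure if and only if it is $S^4$ or a connected sum of copies of $S^2\times S^2$. It also follows that a circle action on a compact oriented $4$-manifold, free outside a nonempty finite fixed set, is generated by the Killing field of an Einstein-Weyl structure if and only if the fundamental group is finite. Examples include structures with arbitrarily large second Betti number whose symmetry group is one dimensional, and structures on a homology $4$-sphere with binary icosahedral fundamental group.
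\end{abstract}
\maketitle

\section*{Introduction}

This paper has two purposes. One is to determine which compact simply connected spin $4$-manifolds carry an Einstein-Weyl structure that does not come from an Einstein metric. The other is to show that monopoles on the round $3$-sphere, a tool of selfdual geometry, also produce compact solutions which are not selfdual. The device is to use a selfdual and an antiselfdual monopole at the same time.

An Einstein-Weyl structure is a torsion-free conformal connection whose symmetrized Ricci tensor is pure trace. It is exact if it is the Levi-Civita connection of a compatible metric, which is then Einstein. The problem of finding the compact $4$-manifolds with non-exact structures dates from the work of Tod, Gauduchon, Pedersen and Swann~\cite{Tod,Gau2,PS1,PS2}; see~\cite{CP} for a survey. There is a strong necessary condition: a non-exact structure has a nonzero Killing field, so the manifold has a circle action. Much less has been known about existence. The simply connected examples of~\cite{PS1,MPPS,Bon} live on $S^4$, $\CP$, $S^2\times S^2$ and $\CP\#\CPb$, and have symmetry groups of dimension at least four. I have not found in the literature a non-exact example in four dimensions with $b_2>2$, nor a simply connected one whose symmetry group is one dimensional.

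My local model appears in work of Calderbank~\cite[\S8]{Cal}. Two Einstein-Weyl structures in one conformal class define a conformal submersion with one dimensional fibres, together with a preferred gauge. If both structures are hypercomplex, the quotient in this gauge is the round $3$-sphere, and the $4$-manifold is recovered from a monopole by the Jones-Tod correspondence~\cite{JT,Cal}. A compact non-exact structure always belongs to a pair, and reduction by its Killing field gives the same submersion and gauge without assuming selfduality. In Theorem I~(\ref{JT}), the Einstein-Weyl equation becomes a system for a metric on the quotient and two monopoles, each of which obeys the Jones-Tod equation when the other monopole and the scalar curvature vanish.

In Theorem II~(\ref{exist}), this system is solved on spherical space forms. A small scalar curvature acts as a uniform background charge, which allows the monopoles to have poles of one sign on a compact base. Each monopole is required to vanish, with its first derivative, at the poles of the other. Their interaction is then so weak that the implicit function theorem applies in fixed function spaces, even though the $4$-manifolds collapse.

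The remaining theorems are applications. Theorem III~(\ref{semifree}) solves the existence problem for circle actions which are free outside a nonempty finite fixed set: finiteness of the fundamental group is necessary and sufficient. Theorem IV~(\ref{spin}) solves it for simply connected spin manifolds: those which occur are exactly the connected sums $\#_n(S^2\times S^2)$, $n\geq0$. In Theorem V~(\ref{small}), I show that for every $n\geq2$ the symmetry group can be taken to be one dimensional, which is the least possible. The simply connected manifolds which are not spin are not treated.

Positive Einstein metrics on all of the manifolds $\#_n(S^2\times S^2)$ have recently been found by Chu and Stern~\cite{CS}, Ozuch~\cite{Oz} and Broder and Lafuente~\cite{BL}; see also Li and Sun~\cite{LS}. These give exact structures, and they are not used here. One might try to deform the toric ones to non-exact structures, in the spirit of~\cite{PPS2}, but the structures below lie at the opposite extreme, where the scalar curvature is small compared with the Killing field. The reduction in Theorem I uses the potentials of Ernst and Geroch~\cite{Ern,Ger}, and the description of fixed points as nuts is due to Gibbons and Hawking~\cite{GH}. Collapsing solutions are built from monopoles of a single chirality in Foscolo's work on K3 surfaces~\cite{Fos}, and collapsing metrics of positive Ricci curvature on these connected sums go back to Anderson and Sha-Yang~\cite{And,SY}.

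Section~\ref{gauge} recalls the Gauduchon gauge, and section~\ref{mono} derives the coupled monopole equations. In section~\ref{nuts}, I show that the poles of a solution correspond to smooth points of the $4$-manifold. The linear theory is in section~\ref{linear}, the existence theorem is in section~\ref{solve}, and the applications are in section~\ref{class}. Compact manifolds are connected and have no boundary.

\section{Einstein-Weyl structures in the Gauduchon gauge}\label{gauge}

A Weyl structure on a conformal manifold $(M,\mathsf c)$ is a torsion-free connection $D$ preserving $\mathsf c$. Each metric $g\in\mathsf c$ determines a $1$-form $\omega$ with $Dg=-2\omega\otimes g$, and I write $D=D^g+\omega$. The structure is \emph{closed} or \emph{exact} if $\omega$ is. In four dimensions, $D$ is Einstein-Weyl if and only if
\begin{equation}\label{EW}
\sym_0\bigl(\Ric^g-2\nabla\omega+2\,\omega\otimes\omega\bigr)=0,
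\end{equation}
where $\sym_0$ denotes the symmetric tracefree part.

If $M$ is compact, there is a metric $g\in\mathsf c$, unique up to a constant factor, for which $\omega$ is coclosed~\cite{Gau1}. If $D$ is also Einstein-Weyl, then the vector field $K$ dual to $\omega$ is a Killing field of this metric~\cite{Tod}. I call $K$ the \emph{Killing field of $D$}. The following consequences are standard~\cite{PS2,Gau2}.

\begin{prop}\label{basic}
Einstein-Weyl structures on a compact $4$-manifold correspond to triples $(g,K,k)$, with $K$ a Killing field of $g$ and $k$ a constant, such that
\begin{equation}\label{main}
\Ric^g=(k+2|K|^2)\,g-2\,\omega\otimes\omega,\qquad\omega=g(K,\cdot),
\end{equation}
modulo the rescalings $(\lambda g,\lambda^{-1}K,\lambda^{-1}k)$. The structure is exact if and only if $K=0$. If $K$ has a zero but does not vanish identically, then the structure is not closed, $k>0$, and $\pi_1(M)$ is finite.
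\end{prop}
\begin{proof}
When $K$ is Killing, \eqref{EW} says that $\Ric^g=\mu g-2\omega\otimes\omega$ for some function $\mu$. Since $\divg(\omega\otimes\omega)=-\frac12d|K|^2$, the contracted Bianchi identity reads $d\mu+d|K|^2=2d\mu-d|K|^2$. Hence $k=\mu-2|K|^2$ is constant. An exact coclosed $1$-form on $M$ vanishes, which gives the second assertion.

A nontrivial Killing field with a zero is not parallel, so $d\omega\neq0$. Also $\nabla^*\nabla K=\Ric^g(K)=kK$, so $k>0$. Then $\Ric^g\geq kg$, and Myers' theorem applies.
\end{proof}

The scalar curvature of $D$ in this gauge is $4k$. Note that \eqref{main} is unchanged when $K$ is replaced by $-K$, so $D^g+\omega$ and $D^g-\omega$ are both Einstein-Weyl.

\section{A Jones-Tod correspondence with two monopoles}\label{mono}

The conformal submersion which~\cite{Cal} attaches to the pair $D^g\pm\omega$ is the quotient by $K$, and the preferred gauge is the one in which $\omega$ has unit length. Where $K\neq0$, I put $U=|K|^2$ and $\theta=U^{-1}\omega$, and write
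\begin{equation}\label{ansatz}
g=U^{-1}\gamma+U\theta^2 .
\end{equation}
Here $\gamma$ is the metric on the local quotient induced by the preferred metric $Ug$, and $\theta$ is a connection form with $\theta(K)=1$. On the quotient, norms, the star operator and the Laplacian $\Delta=\tr\nabla d$ are those of $\gamma$. Juxtaposition of $1$-forms denotes the symmetric product, so that $ab=\frac12(a\otimes b+b\otimes a)$.

\begin{defn}
Let $(B,\gamma)$ be an oriented Riemannian $3$-manifold, let $k\in\R$, and let $u_\pm$ be functions with $1+u_\pm>0$ and $u_+u_-<1$. Put
\begin{gather*}
U=\frac{1-u_+u_-}{(1+u_+)(1+u_-)},\qquad
F=*\,\frac{(1+u_+)^2du_--(1+u_-)^2du_+}{(1-u_+u_-)^2},\\
T=\frac{2\,du_+du_-}{(1-u_+u_-)^2}+\frac{2k}U\,\gamma .
\end{gather*}
The \emph{coupled monopole equations} are
\begin{align}
\Delta u_\pm+\frac{2u_\mp|du_\pm|^2}{1-u_+u_-}&=k(1+u_\pm)^2,\label{M1}\\
\Ric^\gamma&=2\gamma+T.\label{M2}
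\end{align}
\end{defn}

\begin{thm}\label{JT}
If $(\gamma,u_+,u_-)$ solves the coupled monopole equations, then $F$ is closed. If $\theta$ is a connection form with curvature $F$ on a principal $\R/\ell\Z$-bundle over $B$, with generator $K$, then the metric \eqref{ansatz} satisfies \eqref{main}. Conversely, every solution of \eqref{main} is locally of this form where $K\neq0$.
\end{thm}
\begin{proof}
Consider any metric of the form \eqref{ansatz}. Put $\tau=U^2{*d\theta}$ and $e=U^{-1/2}K$, and let $X,X'$ be horizontal. The standard formulae for the Ricci tensor of a metric with a Killing field~\cite{Ger}, in Riemannian signature, are
\begin{align*}
\Ric^g(e,e)&=-\tfrac12\Delta U+\frac{|dU|^2+|\tau|^2}{2U},\\
\Ric^g(e,X)&=\pm\tfrac12U^{-1/2}(*d\tau)(X),\\
\Ric^g(X,X')&=\Bigl(\Ric^\gamma-\frac{dU^2-\tau^2}{2U^2}-\frac{\Ric^g(e,e)}U\,\gamma\Bigr)(X,X').
\end{align*}
Equation \eqref{main} asks that these equal $k$, $0$ and $(2+k/U)\gamma(X,X')$ respectively. The second condition says that locally $\tau=d\chi$. The $2$-form $U^{-2}{*d\chi}$ is closed if and only if $\Delta\chi=2U^{-1}\langle dU,d\chi\rangle$. In terms of $E_\pm=U\pm\chi$, this equation and the other two conditions become
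\begin{equation}\label{Ernst}
\Delta E_\pm=\frac{|dE_\pm|^2}U-2k,\qquad
\Ric^\gamma=2\gamma+\frac{dE_+dE_-}{2U^2}+\frac{2k}U\,\gamma .
\end{equation}
Now substitute $E_\pm=(1-u_\pm)/(1+u_\pm)$. Then $U=\frac12(E_++E_-)$ is as in the definition,
\begin{equation}\label{chi}
\chi=\frac1{1+u_+}-\frac1{1+u_-},
\end{equation}
and $U^{-2}{*d\chi}=F$. Also $dE_\pm=-2(1+u_\pm)^{-2}du_\pm$, and so
\begin{equation*}
\Delta E_\pm-\frac{|dE_\pm|^2}U
=-\frac2{(1+u_\pm)^2}\Bigl(\Delta u_\pm+\frac{2u_\mp|du_\pm|^2}{1-u_+u_-}\Bigr).
\end{equation*}
Hence \eqref{Ernst} is equivalent to \eqref{M1}--\eqref{M2}. For the converse, choose $\chi$ to vanish at a given point. Then $E_\pm>0$ nearby, and the substitution can be inverted.
\end{proof}

The following conservation law will be needed in order to remove a gauge fixing term. Write $\hat T=T-\frac12(\tr T)\gamma$.

\begin{prop}\label{conserve}
If \eqref{M1} holds for some metric $\gamma$, then $\divg\hat T=0$.
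\end{prop}
\begin{proof}
Write $T=\frac12U^{-2}dE_+dE_-+2kU^{-1}\gamma$. Since $2dU=dE_++dE_-$ and Hessians are symmetric,
\begin{equation*}
\divg T-\tfrac12d\tr T=\frac1{4U^2}\sum_\pm\Bigl(\Delta E_\pm-\frac{|dE_\pm|^2}U+2k\Bigr)dE_\mp .
\end{equation*}
Each bracket vanishes by \eqref{M1}.
\end{proof}

\begin{rems}
Suppose that $k=0$ and $u_-=0$. Then $\gamma$ has constant curvature one, $V=1+u_+$ is harmonic, and
\begin{equation*}
g=V\gamma+V^{-1}\theta^2,\qquad d\theta=-{*dV}.
\end{equation*}
This is the Jones-Tod construction over the round sphere, which gives bi-hypercomplex structures~\cite{GT,Cal}. Taking $u_+=0$ instead gives the same structures with the other orientation.

Such a solution can close up over a compact base only if $V$ is constant, because $V$ must be positive, and so all of its poles have the same sign. The coupled system overcomes this in two ways. The constant $k$ absorbs the total charge in each of the equations \eqref{M1}, and the poles of $u_-$ cancel the flux of $F$ coming from the poles of $u_+$.
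\end{rems}

\section{Nuts}\label{nuts}

From now on $\alpha=\frac34$. For a function or tensor $w$ on a punctured coordinate ball, with $r=|x|$, the notation $w=O_j(r^a)$ means that the rescaled components $x\mapsto s^{-a}w(sx)$ are bounded in $C^{j,1/2}(\{1\leq|x|\leq2\})$ as $s\to0$.

\begin{defn}
A smooth solution of the coupled monopole equations on a punctured neighbourhood of $p$ has a \emph{positive nut} of strength $m>0$ at $p$ if, in some oriented coordinates centred at $p$,
\begin{equation*}
\gamma=dx^2+O_2(r^\alpha),\qquad u_+=\frac mr+O_2(r^{\alpha-1}),\qquad u_-=O_2(r^{\alpha+1}).
\end{equation*}
A \emph{negative nut} is defined by exchanging $u_+$ and $u_-$.
\end{defn}

\begin{prop}\label{remove}
The flux of $F$ out of a positive or negative nut of strength $m$ is $4\pi m$ or $-4\pi m$ respectively. If $\ell=4\pi m$, then the solution $(g,K)$ of Theorem~I extends smoothly over one additional point above $p$. This point is an isolated zero of $K$.
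\end{prop}
\begin{proof}
Exchanging $u_\pm$ only changes the sign of $F$, so assume that the nut is positive. Since $u_+u_-=O_2(r^\alpha)$ and $(1+u_+)^2du_-=O_1(r^{\alpha-2})$,
\begin{equation*}
U=\frac rm\bigl(1+O_2(r^\alpha)\bigr),\qquad F=F_0+\beta,\qquad\beta=O_1(r^{\alpha-2}),
\end{equation*}
where $F_0=-{*d(m/r)}$ is formed with the Euclidean star operator. The $2$-form $\beta$ is closed, and its pullback by $x\mapsto sx$ tends to zero with $s$. Therefore $\beta=da$, where
\begin{equation*}
a(x)=\int_0^1s\,\beta(sx)(x,\cdot)\,ds=O_1(r^{\alpha-1}).
\end{equation*}
In particular $F$ has the same flux as $F_0$, namely $4\pi m$.

Let $\theta_0$ be the standard connection with curvature $F_0$ on the Hopf bundle $\R^4\smallsetminus0\to\R^3\smallsetminus0$, with period $4\pi m$. Then $g_0=(m/r)dx^2+(r/m)\theta_0^2$ is the Euclidean metric on $\R^4$, with radial coordinate $\rho=2\sqrt{mr}$, and $K$ is a linear vector field. The punctured ball is simply connected, so a bundle isomorphism of class $C^{2,1/2}$ identifies $\theta$ with $\theta_0+a$. The estimates above now give
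\begin{equation*}
g-g_0=O_1(\rho^{2\alpha})=O_1(\rho^{3/2})
\end{equation*}
in Cartesian coordinates on $\R^4$. Thus $g$ extends to a metric of class $C^{1,1/2}$.

Pass to harmonic coordinates about the origin~\cite{DK}. In these, $g$ and $K$ are of class $C^{1,1/2}$ and are smooth away from the origin. Equation \eqref{main} takes the form
\begin{equation*}
\partial_a(g^{ab}\partial_bg_{ij})=Q_{ij}(g,\partial g,K),
\end{equation*}
with $Q$ smooth in its arguments. It holds weakly across the origin, because $\partial g$ is bounded, and so $g\in C^{2,1/2}$. The equation $\nabla^*\nabla K=kK$ now gives $K\in C^{2,1/2}$. Applying the Schauder estimates to these two equations alternately shows that $g$ and $K$ are smooth.
\end{proof}

I shall say that a smooth circle action on a compact oriented $4$-manifold $M$ is \emph{almost free} if its fixed set is finite and nonempty, and it is free elsewhere. Such actions are well understood~\cite{CL,Fin}. Near a fixed point the action is the cone on a Hopf action, so the orbit space $Y$ is a compact oriented $3$-manifold. The fixed set is identified with a subset $P_+\cup P_-$ of $Y$, and its complement is a principal bundle over $Y^\circ=Y\smallsetminus(P_+\cup P_-)$, of degree $\pm1$ on small spheres about the points of $P_\pm$. The degrees sum to zero, so $P_+$ and $P_-$ have the same cardinality $N$.

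Conversely, any bundle over $Y^\circ$ with these degrees can be completed by adding $2N$ points. The result is unique up to equivariant diffeomorphism, because every equivariant diffeomorphism of the Hopf bundle $S^3\to S^2$ is equivariantly isotopic to the identity.

\begin{prop}\label{top}
If $M$ has an almost free circle action, then $\pi_1(M)\cong\pi_1(Y)$, the Euler characteristic of $M$ is $2N$, and $M$ is spin.
\end{prop}
\begin{proof}
Removing the fixed points changes neither $\pi_1$ nor $H^2(\,\cdot\,,\Z_2)$. What remains is a principal circle bundle over $Y^\circ$ whose fibre is contractible in a Hopf sphere, so its fundamental group is $\pi_1(Y^\circ)=\pi_1(Y)$. It is parallelizable because $Y^\circ$ is, and so $w_2(M)=0$. The Euler characteristic of $M$ equals that of the fixed set.
\end{proof}

\section{Linear theory on a spherical space form}\label{linear}

Let $Y=S^3/\Gamma$ be an oriented spherical space form, with metric $\gamma_0$ of curvature one. Operators with subscript $0$ are those of $\gamma_0$.

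\begin{defn}
A \emph{symmetric configuration} in $Y$ is a pair of disjoint sets $P_+,P_-$, each of $N\geq1$ points, together with a finite group $G$ of isometries of $Y$, such that
\begin{enumerate}
\item each of $P_+$ and $P_-$ is a single $G$-orbit;
\item the stabilizer of each of these points fixes no nonzero tangent vector there.
\end{enumerate}
\end{defn}

Fix such a configuration, and use normal coordinates for $\gamma_0$ about each of its points. Let $C^j_{a,b}$ be the Banach space of $G$-invariant functions, or tensors of a given type, on $Y^\circ$ which are locally $C^{j,1/2}$, and which are $O_j(r^a)$ at $P_+$ and $O_j(r^b)$ at $P_-$. Multiplication adds the weights, differentiation lowers them by one, and lowering a weight enlarges the space. The estimate which follows is a simple case of the usual theory of such spaces~\cite{LM}.

\begin{prop}\label{local}
Let $A$ be a second order elliptic operator with smooth coefficients near $0\in\R^3$, and let $\mu\in\{\alpha-1,\alpha,\alpha+1\}$. If $Aw=S$ as distributions and $S=O_0(r^{\mu-2})$, then $w=w_0+O_2(r^\mu)$, where $w_0$ is a polynomial of degree less than $\mu$ \textup(zero if $\mu<0$\textup).
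\end{prop}
\begin{proof}
Cut off $S$ and apply a parametrix. Up to a smooth term, $w(x)=\int\mathcal K(x,y)S(y)\,dy$, where $|\nabla_x^j\mathcal K(x,y)|\leq C|x-y|^{-1-j}$. Subtract from $\mathcal K$ the terms of degree less than $\mu$ in its Taylor expansion at $x=0$.

The part of the resulting integral over $|y|\leq2|x|$ is $O(|x|^\mu)$, on estimating each term separately. On $|y|\geq2|x|$, the modified kernel is $O(|x|^j|y|^{-1-j})$, where $j$ is the least integer greater than $\mu$, so this part is also $O(|x|^\mu)$. Since $Aw_0$ is smooth and $\mu<2$, the Schauder estimates on rescaled annuli finish the proof.
\end{proof}

In the other direction, if $w=w_0+O_2(r^\mu)$ with $\mu>-1$, then the distribution $Aw$ agrees with the pointwise expression, since the boundary terms on a sphere of radius $r$ tend to zero.

The spaces for the metric and for the monopole $u_+$ are as follows:
\begin{align*}
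\cH&=C^2_{\alpha,\alpha}+\{\text{smooth invariant tensors on }Y\},&\cF_0&=C^0_{\alpha-2,\alpha-2},\\
\cW_+&=C^2_{\alpha-1,\alpha+1},&\cF_+&=C^0_{\alpha-3,\alpha-1}.
\end{align*}
The first row consists of symmetric $2$-tensors and the second of functions. The spaces $\cW_-$ and $\cF_-$ are defined by exchanging the two weights. A smooth tensor which vanishes on $P_+\cup P_-$ lies in $C^2_{\alpha,\alpha}$, so $\cH$ is a finite dimensional extension of $C^2_{\alpha,\alpha}$, and is normed accordingly.

For small $h\in\cH$, the metric $\gamma=\gamma_0+h$ is continuous on $Y$. Let $\phi_\pm^h$ be the invariant function equal to $\eta(x)/|x|_{\gamma(p)}$ near each $p\in P_\pm$ and zero elsewhere. Here $\eta$ is a fixed radial cutoff function with small support, equal to $1$ near the origin.

\begin{prop}\label{scalar}
The map $(c,w)\mapsto\Delta_0(c\phi^0_\pm+w)$, computed on $Y^\circ$, is an isomorphism $\R\oplus\cW_\pm\to\cF_\pm$. The preimage of $S$ has $4\pi Nc=\int_YS$.
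\end{prop}
\begin{proof}
Take the upper sign. The map is bounded, so it suffices to show that it is bijective. If $f=c\phi_+^0+w$ has image $S$, then, as distributions on $Y$,
\begin{equation}\label{dist}
\Delta_0f=S-4\pi c\sum_{p\in P_+}\delta_p .
\end{equation}
Integrating gives the formula for $c$. If $S=0$, then $c=0$, so $w$ is constant, and this constant is zero because $w$ vanishes on $P_-$.

Any $S\in\cF_+$ is integrable. Define $c$ by the stated formula, and let $f$ be an invariant solution of \eqref{dist}. By Proposition~\ref{local}, $w=f-c\phi^0_+$ is $O_2(r^{\alpha-1})$ at $P_+$, and is an affine function plus $O_2(r^{\alpha+1})$ at each point of $P_-$. By condition (2), the linear parts of these affine functions vanish. By condition (1), their constant terms agree. Subtracting this constant from $f$ gives $w\in\cW_+$.
\end{proof}

To treat the equation for the metric, put
\begin{equation*}
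\cG(\gamma)=\Ric^\gamma-\tfrac12\scal^\gamma\gamma+\gamma .
\end{equation*}
This tensor is divergence-free, it vanishes at $\gamma_0$, and \eqref{M2} is equivalent to $\cG(\gamma)=\hat T$. Let $\delta=-\divg$, with adjoint $\delta^*=\sym\nabla$. I shall break the diffeomorphism invariance, in the manner of DeTurck, by adding the term $\delta^*_\gamma\delta_0\gamma$. The derivative of $\cG(\gamma)+\delta^*_\gamma\delta_0\gamma$ at $\gamma_0$ is
\begin{equation*}
Lh=\cG'(h)+\delta_0^*\delta_0h .
\end{equation*}

\begin{prop}\label{tensor}
$L$ is elliptic, and is an isomorphism $\cH\to\cF_0$.
\end{prop}
\begin{proof}
For a unit covector $\xi$, write $h=h^\perp+\xi\,b$, where $b$ is a covector and $h^\perp$ is a symmetric form on the plane $\xi^\perp$. The symbol of $\cG'$ annihilates the second summand, and acts on the first by $h^\perp\mapsto\frac12\bigl(h^\perp-(\tr h^\perp)\gamma_0^\perp\bigr)$, which is invertible. The symbol of $\delta_0^*\delta_0$ annihilates the first summand, and is positive on the second. Hence $L$ is elliptic. It is formally selfadjoint, because $\cG$ is the gradient of $-\int(\scal-2)$ and $\gamma_0$ is a critical point.

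Suppose that $h$ is smooth and $Lh=0$. The linearized Bianchi identity gives $\delta_0\delta_0^*\delta_0h=0$. Integrating by parts twice, one finds $\delta_0^*\delta_0h=0$ and then $\delta_0h=0$. So $\cG'(h)=0$, which is equivalent to $\Ric'(h)=2h$. For divergence-free $h$ in constant curvature one, this reads
\begin{equation*}
\nabla^*\nabla h+2h-2(\tr h)\gamma_0-\nabla d\tr h=0 .
\end{equation*}
Its trace is $-\Delta_0\tr h=2\tr h$. The eigenvalues of $-\Delta_0$ belong to $\{0,3,8,\ldots\}$, so $\tr h=0$. Then $\nabla^*\nabla h+2h=0$, and $h=0$.

It follows that $L$ is invertible on distributions, and hence injective on $\cH$. Any $S\in\cF_0$ is integrable, the solution of $Lh=S$ is invariant, and it lies in $\cH$ by Proposition~\ref{local}.
\end{proof}

\section{Solving the coupled monopole equations}\label{solve}

\begin{thm}\label{exist}
Let $(P_+,P_-,G)$ be a symmetric configuration in a spherical space form $Y$. Let $M$ be a compact oriented $4$-manifold with an almost free circle action whose orbit space is $Y$ and whose fixed points of degree $\pm1$ form the set $P_\pm$.

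Then for every sufficiently small $k>0$ there is a smooth solution $(g,K,k)$ of \eqref{main} on $M$ such that $K$ generates the action. It comes from a $G$-invariant solution of the coupled monopole equations on $Y^\circ$. The corresponding Einstein-Weyl structures are not closed, and distinct values of $k$ give non-isomorphic structures.
\end{thm}
\begin{proof}
The unknowns are $h\in\cH$ and $(c_\pm,w_\pm)\in\R\oplus\cW_\pm$. Put
\begin{equation*}
\gamma=\gamma_0+h,\qquad f_\pm=c_\pm\phi^h_\pm+w_\pm,\qquad u_\pm=kf_\pm,
\end{equation*}
and define
\begin{align*}
\Psi_0&=\cG(\gamma)+\delta^*_\gamma\delta_0\gamma-\hat T,\\
\Psi_\pm&=\Delta_\gamma f_\pm+\frac{2k^2f_\mp|df_\pm|^2}{1-k^2f_+f_-}-(1+kf_\pm)^2,
\end{align*}
where now
\begin{equation*}
T=\frac{2k^2\,df_+df_-}{(1-k^2f_+f_-)^2}+\frac{2k(1+kf_+)(1+kf_-)}{1-k^2f_+f_-}\,\gamma .
\end{equation*}
For $k\neq0$, the equations $\Psi_\pm=0$ are \eqref{M1}.

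\smallbreak
\emph{Step 1: $\Psi=(\Psi_0,\Psi_+,\Psi_-)$ is a smooth map into $\cF_0\oplus\cF_+\oplus\cF_-$}, provided that $h$ and $k$ are small and $(c_\pm,w_\pm)$ lies in a bounded set.

The functions $f_+\in C^2_{-1,\alpha+1}$ and $f_-\in C^2_{\alpha+1,-1}$ depend smoothly on the unknowns. Therefore so do
\begin{equation*}
f_+f_-\in C^2_{\alpha,\alpha},\qquad df_+df_-\in C^1_{\alpha-2,\alpha-2},\qquad
f_-|df_+|^2\in C^1_{\alpha-3,2\alpha-1}.
\end{equation*}
In particular $1-k^2f_+f_-$ is invertible in the Banach algebra $C^2_{0,0}$, as is $\det\gamma/\det\gamma_0$. Moreover
\begin{equation*}
(1+kf_+)^2\in C^2_{-2,0}\subset\cF_+,\qquad(1+kf_+)(1+kf_-)\in C^2_{-1,-1}\subset C^0_{\alpha-2,\alpha-2}.
\end{equation*}
This accounts for $\hat T$ and for the last two terms of $\Psi_+$.

Next, $\nabla h\in C^1_{\alpha-1,\alpha-1}$. The first two terms of $\Psi_0$ are sums of smooth functions of $\gamma$ multiplied by $1$, $\nabla h\otimes\nabla h$ or $\nabla^2h$, so they lie in $\cF_0$. Similarly $\Delta_\gamma w_+\in\cF_+$. Finally, near $p\in P_+$, the function $\phi=\phi_+^h$ is harmonic for the constant metric $\gamma(p)$, so that
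\begin{equation*}
\Delta_\gamma\phi=\bigl(\gamma^{ij}-\gamma^{ij}(p)\bigr)\partial_i\partial_j\phi-\gamma^{ij}\Gamma_{ij}^l\partial_l\phi=O_0(r^{\alpha-3}).
\end{equation*}
All of these expressions are products of factors which depend smoothly on the unknowns. The argument for $\Psi_-$ is the same.

\smallbreak
\emph{Step 2: solution of $\Psi=0$.} When $k=0$, there is a solution with $h=0$ and $\Delta_0f_\pm=1$ on $Y^\circ$, by Proposition~\ref{scalar}. It has $c_\pm=\Vol(Y)/4\pi N>0$.

At $k=0$, $\Psi_0$ depends only on $h$, and $\Psi_\pm$ only on $h$ and $(c_\pm,w_\pm)$. The derivative of $\Psi$ in the unknowns at this solution is therefore triangular, and its diagonal entries are the isomorphisms of Propositions~\ref{tensor} and~\ref{scalar}. The implicit function theorem gives a smooth curve of solutions, parameterized by small $k$. The system $\Psi=0$ is elliptic when $h$ is small, so these solutions are smooth on $Y^\circ$.

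Along this curve, $f_+f_-$ is uniformly bounded. The functions $f_\pm$ are uniformly bounded below, since $c_\pm\phi_\pm^h$ dominates $w_\pm$ near $P_\pm$. Hence $1+u_\pm>0$ and $u_+u_-<1$ for all small $k>0$. Fix such a $k$.

\smallbreak
\emph{Step 3: the gauge fixing term vanishes.} Put $W=\delta_0\gamma$ and $S=\delta^*_\gamma W=\hat T-\cG(\gamma)$. By Proposition~\ref{conserve} and the Bianchi identity, $S$ is divergence-free for $\gamma$ on $Y^\circ$. Also $W=O(r^{\alpha-1})$ and $S=O(r^{\alpha-2})$. Let $Y_s$ be the complement of the balls of radius $s$ about the points of $P_+\cup P_-$, with outward normal $\nu$. Then
\begin{equation*}
\int_{Y_s}|S|^2=\int_{\partial Y_s}S(W^\sharp,\nu)=O(s^{2\alpha-1}).
\end{equation*}
This tends to zero with $s$, so $S=0$, and \eqref{M2} holds.

\smallbreak
\emph{Step 4: the $4$-manifold.} After a linear change of coordinates making $\gamma(p)$ Euclidean, each $p\in P_\pm$ is a positive or negative nut, of strength $kc_\pm$. Since $F$ is closed, the fluxes in Proposition~\ref{remove} sum to zero. Hence the two strengths have a common value $m$.

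The small spheres about the nuts span $H_2(Y^\circ,\R)$, because $b_2(Y)=0$. So $F/4\pi m$ represents the real Chern class of the given circle bundle over $Y^\circ$. Regarded as an $\R/4\pi m\Z$-bundle, it therefore has a connection $\theta$ with curvature $F$. Theorem~I and Proposition~\ref{remove} give a smooth solution of \eqref{main} on the completed bundle, which is equivariantly diffeomorphic to $M$. The structure is not closed, by Proposition~\ref{basic}.

\smallbreak
\emph{Step 5: $k$ is an invariant.} An isomorphism between two of these structures respects $\omega$, and multiplies $g$ by a constant $\lambda$. The function $\chi$ satisfies $d\chi=\pm{*_g}(\omega\wedge d\omega)$, so $d\chi$ is multiplied by $\pm\lambda^{-1}$. But by \eqref{chi}, $\chi$ takes exactly the two values $\pm1$ on the zeros of $\omega$, for every $k$. Hence $\lambda=1$, and the two values of $k$ agree.
\end{proof}

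\begin{rems}
The period of $K$ is $k\Vol(Y)/N+O(k^2)$. As $k\to0$, $\gamma$ tends to $\gamma_0$, and $U$ tends to $1$ away from the nuts, so the circles collapse.

The estimates of Step 1 depend on the vanishing of $u_\mp$ and $du_\mp$ at the poles of $u_\pm$. In other words, they depend on the solution being a Jones-Tod solution to leading order near every nut. The symmetry of the configuration is used to arrange this vanishing, and to make the strengths of the nuts equal.
\end{rems}

\section{Circle actions and connected sums}\label{class}

To apply Theorem II, one needs a supply of symmetric configurations.

\begin{prop}\label{config}
Every spherical space form contains a symmetric configuration with $|P_\pm|=N$, for every $N\geq1$.
\end{prop}
\begin{proof}
By the classification of spherical space forms~\cite{Mil,Sco}, $Y$ is isometric to $S^3/\Gamma$, where $\Gamma\subset\mathrm U(2)$ is generated by at most two elements. Let $\sigma$ denote complex conjugation.

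If $\Gamma$ is abelian, take it to be diagonal, and put $A=\diag(1,-1)$. Otherwise let $A,B$ be generators, and choose a unitary basis in which $A$ is diagonal. The off-diagonal entries of $B$ have equal modulus, so after changing the phase of one basis vector, $B$ is symmetric. Then $\sigma A\sigma=A^{-1}$ and $\sigma B\sigma=B^{-1}$. In both cases $A$ is diagonal and not scalar, and $A$, $\sigma$ and the unit scalars all normalize $\Gamma$. Hence they act on $Y$, and so does the scalar multiple $R=\diag(1,\lambda)$ of $A$, where $\lambda\neq1$ is a root of unity.

Let $C\subset Y$ be the orbit under the scalars of the image $y$ of $(1,0)$. This is an embedded circle. The isometry $R$ fixes it pointwise, and rotates its normal planes nontrivially, while $\sigma$ fixes $y$ and reverses $C$. Let $P_+$ consist of $N$ equally spaced points of $C$, including $y$, and let $P_-$ consist of the midpoints between them. Let $\zeta$ be a root of unity which advances $P_+$ by one step.

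The group $G$ generated by $R$, $\sigma$ and $\zeta$ is finite, and has $P_\pm$ as orbits. Each of their points is fixed by $R$ and by some $\zeta^j\sigma$. A vector fixed by $R$ is tangent to $C$, and so it is reversed by $\zeta^j\sigma$.
\end{proof}

\begin{thm}\label{semifree}
An almost free circle action on a compact oriented $4$-manifold $M$ is generated by the Killing field of an Einstein-Weyl structure if and only if $\pi_1(M)$ is finite. In this case there are uncountably many non-isomorphic such structures, and none of them is closed.
\end{thm}
\begin{proof}
The condition is necessary by Proposition~\ref{basic}. If it holds, the orbit space $Y$ has finite fundamental group by Proposition~\ref{top}. By Perelman's theorem~\cite{MT}, $Y$ is diffeomorphic to a spherical space form. An isotopy of $Y$ carries $P_+$ and $P_-$ to a symmetric configuration given by Proposition~\ref{config}. Now apply Theorem~II.
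\end{proof}

In particular, for every finite group $\Gamma$ acting freely and linearly on $S^3$ and every $N\geq1$, there is a compact non-closed Einstein-Weyl $4$-manifold with fundamental group $\Gamma$ and Euler characteristic $2N$. For $N=1$ it is a rational homology sphere. If $Y$ is the Poincar\'e sphere and $N=1$, then $H_1(M,\Z)=0$ as well, so $M$ is an integral homology $4$-sphere whose fundamental group has order $120$.

For the simply connected case I use Fintushel's classification~\cite{Fin}. Together with the Poincar\'e conjecture~\cite{MT}, it shows that a compact simply connected $4$-manifold with a nontrivial smooth circle action is diffeomorphic to a connected sum of copies of $S^4$, $S^2\times S^2$, $\CP$ and $\CPb$. Below, $\#_0(S^2\times S^2)$ means $S^4$.

\begin{thm}\label{spin}
A compact simply connected spin $4$-manifold admits a non-exact Einstein-Weyl structure if and only if it is diffeomorphic to $\#_n(S^2\times S^2)$ for some $n\geq0$.
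\end{thm}
\begin{proof}
The Killing field of a non-exact structure is nonzero. The closure of its flow in the isometry group is a nontrivial torus, so the manifold has a circle action. Fintushel's theorem applies, and the spin condition excludes the summands $\CP$ and $\CPb$.

Conversely, take $Y=S^3$ and $N=n+1$, and complete a circle bundle over $Y^\circ$ with degrees $\pm1$ at $P_\pm$. By Proposition~\ref{top}, the resulting manifold is simply connected and spin, with Euler characteristic $2n+2$. By Fintushel's theorem it is $\#_n(S^2\times S^2)$, and Theorem~III provides the structures.
\end{proof}

The automorphism group of a compact non-exact Einstein-Weyl manifold contains the flow of $K$, and so has dimension at least one. This bound is attained when the two kinds of nut are placed on different great circles.

\begin{thm}\label{small}
For every $n\geq2$, the manifold $\#_n(S^2\times S^2)$ carries uncountably many non-isomorphic non-closed Einstein-Weyl structures whose automorphism groups are one dimensional.
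\end{thm}
\begin{proof}
Put $N=n+1\geq3$ and $\zeta=e^{2\pi i/N}$. In $Y=S^3\subset\mathbb C^2$, let
\begin{equation*}
P_+=\{(\zeta^j,0):j\in\Z\},\qquad P_-=\{(0,\zeta^j):j\in\Z\}.
\end{equation*}
Let $G$ be generated by $\diag(\zeta,1)$, $R=\diag(1,\zeta)$ and complex conjugation. The point $(1,0)$ is fixed by $R$ and by conjugation, and these have no common nonzero fixed tangent vector there. The same argument applies at $(0,1)$, so the configuration is symmetric. Theorem~II gives a family of structures on $M\cong\#_n(S^2\times S^2)$.

Let $H$ be the identity component of the automorphism group of one of them. Automorphisms preserve $g$ and $K$, so $H$ is compact and fixes each of the $2N$ zeros of $K$. The isotropy representation at a zero embeds $H$ in the centralizer $\mathrm U(2)$ of the Hopf action, as a subgroup containing the centre. Hence $H$ is a circle, a $2$-torus or $\mathrm U(2)$. In the last case the action would have cohomogeneity one, and therefore at most two fixed points, which is impossible.

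Suppose that $H$ is a $2$-torus. Since $M$ is simply connected, $M/H$ is a disc, and the fixed points lie on its boundary~\cite{OR}. The rotation $R$ preserves $\gamma$, $u_\pm$ and the orientation of $Y$, and hence it preserves $F$. Since $Y^\circ$ is simply connected, $R$ lifts to a bundle automorphism preserving $\theta$, which extends to an isometry of $M$ preserving $K$. This isometry normalizes $H$, and so $R$ induces a homeomorphism of finite order of the circle $\partial(M/H)$. It fixes the $N\geq3$ points of $P_+$, so it is the identity. But $R$ moves the points of $P_-$, which is a contradiction. Thus $H$ is a circle.
\end{proof}

The simply connected manifolds for which the existence problem remains are the connected sums of copies of $\CP$ and $\CPb$. These must satisfy the Hitchin-Thorpe inequality~\cite{PPS1}, but I do not know which of them occur. By Proposition~\ref{top}, the Killing field of such a structure cannot generate an almost free action, so local models other than nuts of the kind used here would be needed.

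\end{document}
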